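\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Spectra and limits of operators with only chaotic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An operator is hypertransitive if all its nonzero orbits are dense, that is, if it has no nontrivial closed invariant subset. We prove that a compact set is the spectrum of a hypertransitive operator on Hilbert space if and only if it is connected, lies in the closed unit disk and meets the unit circle. The operator can be chosen so that every nonzero vector is both hypercyclic and distributionally irregular, for the operator and for its adjoint. In particular, the identity plus a quasinilpotent operator can have these properties.

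We then give a spectral description of the norm closure of the hypertransitive operators. We also describe the closures of the sets of operators for which the whole space is scrambled, in the Li--Yorke sense or in the distributional sense, and show that these two closures are equal. Finally, we show that the hypertransitive operators form a connected set.
\end{abstract}

\maketitle

\section{Introduction}

Herrero \cite{H91,H92} described in spectral terms the norm limits of hypercyclic operators and of Devaney chaotic operators on Hilbert space. Tian, Shi, Zhu and Hou \cite{TSZH} did the same for Li--Yorke chaos and distributional chaos. Each of these notions asks only for some complicated orbits. Its strongest form asks that \emph{every} nonzero orbit be complicated.

Operators for which the whole space is scrambled have been studied in \cite{MOP,BBMuP}. For hypercyclicity, the strongest form is a counterexample to the invariant subset problem. Read \cite{Read} found one on $\ell^1$. On Hilbert space the invariant subspace problem was recently solved in the negative \cite{Cl}; see also \cite{Tao}. Badea, Calderaro, Noor and Reis \cite{BCNR} then constructed a Hilbert space operator all of whose nonzero orbits are dense.

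The spectrum of their operator is the closed unit disk, as is that of the operators with prescribed power bounds in \cite[Theorem B]{Ba2}. Walmsley \cite{Wa} obtained invertible examples near the identity, whose spectra also contain points of the open disk. Jung, Ko and Pearcy \cite[Problem 4.9]{JKP} had asked whether the spectrum must lie on the unit circle. These works lead to the following question.

\medskip
{\bf Question:} Which spectra can an operator with only chaotic orbits have, and which operators are limits of such operators?
\medskip

We answer both parts for dense orbits, and the second part also for Li--Yorke chaos and distributional chaos. Throughout, $H$ is a complex separable infinite-dimensional Hilbert space.

\begin{definition}[\cite{BBMP}]
A vector $x$ is \emph{distributionally irregular} for $T\in B(H)$ if $\|T^nx\|\to0$ along a set of upper density one, and $\|T^nx\|\to\infty$ along another set of upper density one.
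\end{definition}

\begin{definition}
We consider the following subsets of $B(H)$.
\begin{enumerate}
\item $T\in HT(H)$ if every nonzero vector has a dense orbit. Such a $T$ is called \emph{hypertransitive}.
\item $T\in CL(H)$ if $\liminf\|T^nx\|=0<\limsup\|T^nx\|$ for every $x\ne0$.
\item $T\in CD(H)$ if every nonzero vector is distributionally irregular.
\item $T\in HD(H)$ if both $T$ and $T^*$ belong to $HT(H)\cap CD(H)$.
\end{enumerate}
\end{definition}

All four sets are invariant under similarity, and $CL(H)$ contains the other three. The condition $T\in CL(H)$ says that any two distinct vectors form a Li--Yorke pair. The operators for which any two distinct vectors form a distributionally chaotic pair make up a set between $CD(H)$ and $CL(H)$. We write $HC(H)$ for the set of hypercyclic operators.

Our spectral notation follows \cite{HER}. The semi-Fredholm domain of $T$ is $\rho_{s-F}(T)$, and its complement is $\sigma_{lre}(T)$. The essential spectrum and the Weyl spectrum are $\sigma_e(T)$ and $\sigma_w(T)$. The set of isolated points of $\sigma(T)$ outside $\sigma_e(T)$ is $\sigma_0(T)$. We write $\mathcal S(T)$ for the similarity orbit of $T$, $\D$ for the open unit disk, and $\|f\|_K$ for $\sup_K|f|$. A superscript $(r)$ denotes an orthogonal sum of $r$ copies.

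Section 2 contains the main construction.

\medskip
{\bf I.} A compact set is the spectrum of an operator in $HT(H)$ if and only if it is connected, lies in $\overline\D$ and meets $\partial\D$. Every such set is the spectrum of an operator in $HD(H)$ (Theorem \ref{spectra}).
\medskip

In Section 3 we determine the norm closures.

\medskip
{\bf II.} $\overline{HT(H)}=\overline{HD(H)}$. This set consists of those $T$ for which $\sigma(T)$ and $\sigma_e(T)$ are connected, $\sigma_e(T)$ meets $\partial\D$, and $\ind(\lambda-T)=0$ on $\rho_{s-F}(T)$ (Theorem \ref{closureHT}).

\medskip
{\bf III.} $\overline{CL(H)}=\overline{CD(H)}$. This set consists of those $T$ for which $\sigma_w(T)\cup\partial\D$ is connected, $\sigma_0(T)=\emptyset$, and $\ind(\lambda-T)\le0$ on $\rho_{s-F}(T)$, with equality when $|\lambda|\ge1$ (Theorem \ref{closureCL}).
\medskip

Section 4 compares these sets with the closures known before, and Section 5 treats connectedness.

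\medskip
{\bf IV.} An operator lies in $\overline{HT(H)}$ if and only if it is both a limit of hypercyclic operators and a limit of operators without nontrivial closed invariant subspaces (Proposition \ref{compare}).

\medskip
{\bf V.} $HT(H)$ and $HD(H)$ are connected, and their closure is arcwise connected (Theorem \ref{conn}).
\medskip

Several ideas in the proof of I come from earlier work. The tower of finite matrices, the diagonal embedding into two coupled copies, and the averaging argument for cyclicity are those of \cite{Cl,BCNR}, as explained in \cite{Tao,Wa}. The conversion of polynomials into limits of powers is from \cite{BCNR}. Walmsley \cite{Wa} carries out such a conversion by placing eigenvalues near $1$ and then returning to a nilpotent matrix, and we follow the same plan.

Our main new tool is Lemma \ref{root}, which gives an exact conversion by a perturbation of arbitrarily small norm. It also separates the two copies by polynomials that are small on $\overline\D$. This allows us to insert an arbitrary continuum into the spectrum by means of the Apostol--Foia\c s--Voiculescu theorem. Our proofs do not rely on any theorem from the recent preprints.

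\section{Spectra of hypertransitive operators}

We begin with the lemmas needed for Theorem \ref{spectra}. The first gives the necessary conditions.

\begin{lemma}\label{necessary}
If $T\in CL(H)$, then $T$ has no eigenvalues, $\sigma(T)\subseteq\overline\D$, and $\sigma(T)\cup\partial\D$ is connected.
\end{lemma}

\begin{proof}
For an eigenvector $x$ the sequence $\|T^nx\|$ has a limit in $[0,\infty]$, which is excluded. If the spectral radius exceeded $1$, then $\sum\|T^n\|^{-1}<\infty$, and by \cite{MV} this implies that some orbit tends to infinity. Finally, if $\sigma(T)\cup\partial\D$ were disconnected, a nonempty clopen part of $\sigma(T)$ would lie in $\D$. All orbits in its Riesz subspace would tend to $0$.
\end{proof}

Given an orthonormal basis $(e_i)_{i\ge1}$ of $H$ and an integer $k\ge1$, consider two conditions on $T$.
\begin{itemize}
\item[$(S_k)$] There is $m\ge1$ such that $\|T^j\|<2$ and $\|T^je_i\|<1/k$ whenever $m\le j\le km$ and $i\le k$.
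\item[$(L_k)$] There is $m\ge1$ such that, whenever $m\le j\le km$ and $i\le k$, some vector $y$ satisfies $\|y\|<1/k$ and $\|T^{*j}y-e_i\|<1/k$.
\end{itemize}
Each condition defines a norm open set of operators.

\begin{lemma}\label{criterion}
If $T$ satisfies $(S_k)$ and $(L_k)$ for every $k$, then $T\in CD(H)$.
\end{lemma}

\begin{proof}
Let $x=\sum x_ie_i\ne0$. On the interval given by $(S_k)$,
$$\|T^jx\|\le k^{-1/2}\|x\|+2\Big(\sum_{i>k}|x_i|^2\Big)^{1/2},$$
and the right side tends to $0$ as $k\to\infty$. Fix $i$ with $x_i\neq0$. For $k\ge i$, on the interval given by $(L_k)$ we have $|x_i|\le(\|T^jx\|+\|x\|)/k$. Thus $\|T^jx\|\ge k|x_i|-\|x\|$. In both cases the union of the intervals has upper density one.
\end{proof}

An operator $t$ is \emph{unipotent} if $t-I$ is nilpotent.

\begin{lemma}\label{root}
Let $t$ be a unipotent operator on a nonzero finite-dimensional Hilbert space $E$. Let $q$ be a polynomial with $|q(1)|=1$, and let $\delta>0$. There are a finite-dimensional Hilbert space $G$ and an operator $B$ on $G$, with $\|B\|\le2$, such that for every sufficiently large integer $c$ some operator $S$ on $E\oplus G$ satisfies
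$$\|S-t\oplus I\|<\delta,\qquad S^c=q(t)\oplus B,\qquad
\sigma(S)\subseteq\{z\in\partial\D;\ |z-1|<\delta\}.$$
\end{lemma}

\begin{proof}
Put $a=t-I$ and $d=\dim E$, so that $a^d=0$. Let $\mathcal A=\C[a]$. Let $F$ be the space of polynomials in a variable $w$, of degree less than $d$, with coefficients in $E$. The algebra $\mathcal A$ acts on $F$ coefficientwise. Let $W$ be multiplication by $w$ modulo $w^d$, and define
$$\pi:F\to E,\qquad \pi\Big(\sum x_iw^i\Big)=\sum a^ix_i .$$
Then $\pi W=a\pi$, and $\pi$ commutes with the action of $\mathcal A$.

Identify $E$ with the constants and put $G=\ker\pi$. Then $F$ is the algebraic direct sum of $E$ and $G$. In this decomposition $a$ acts on $F$ as $a\oplus a'$, and
$$W=\begin{bmatrix}a&0\\ C&W'\end{bmatrix}.$$
Here $a'$ and $W'$ are commuting nilpotents, so both are strictly triangular in some basis of $G$. By rescaling this basis and declaring it orthonormal, we can make $\|a'\|$ and $\|W'\|$ as small as we wish. We arrange that $\|W'\|<\delta/2$ and that $B=q(I+a')$ has norm at most $2$.

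Next multiply the inner product of $G$ by a small constant. This does not change the norms of operators on $G$, and it gives $\|C\|<\delta/2$. Declare $E$ and $G$ orthogonal. The inner product of $F$ is now fixed, and
$$\|I+W-t\oplus I\|<\delta .$$

Since $q(t)$ is a nonzero scalar plus a nilpotent, $q(t)=e^b$ for some $b\in\mathcal A$. For $c\ge d$ put
$$\Theta_c(w)=\prod_{k=0}^{d-1}\big(1+w-e^{2\pi ik/c}e^{b/c}\big)\in\mathcal A[w].$$
This polynomial is monic of degree $d$, and it tends to $w^d$ as $c\to\infty$. Taking remainders identifies $F$ with $E[w]/\Theta_cE[w]$. Let $W_c$ be multiplication by $w$ on this quotient. Then $W_c\to W$.

In the commutative ring $\mathcal A[w]$ we have
$$(1+w)^c-q(t)=\prod_{k=0}^{c-1}\big(1+w-e^{2\pi ik/c}e^{b/c}\big),$$
which is divisible by $\Theta_c$. Hence $S=I+W_c$ satisfies $S^c=q(t)\oplus B$. The spectrum of $S^c$ is $\{q(1)\}$, so $\sigma(S)\subseteq\partial\D$. As $c\to\infty$, $S$ tends to the unipotent operator $I+W$. This gives the remaining assertions.
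\end{proof}

Let $\mathcal N$ denote the norm closure of the nilpotent operators on $H$.

\begin{theorem}[\cite{AFV}; see also {\cite[Chapter 5]{HER}}]\label{afv}
$T\in\mathcal N$ if and only if $\sigma(T)$ and $\sigma_e(T)$ are connected, $0\in\sigma_e(T)$, and $\ind(\lambda-T)=0$ for all $\lambda\in\rho_{s-F}(T)$.
\end{theorem}

In the next definition and lemma, $K$ is a fixed compact connected set with $1\in K\subseteq\overline\D$.

\begin{definition}\label{extension}
Let $t$ be a unipotent operator on a nonzero finite-dimensional Hilbert space $E$. Let $\mathcal R$ be a finite set of rational functions with poles off $K$, and let $0<\epsilon<1$. An \emph{$(\mathcal R,\epsilon)$-extension of $t$ with $r$ copies} is a unipotent operator $u$ on a finite-dimensional Hilbert space $E^{(r)}\oplus G$ such that:
\begin{itemize}
\item[(a)] for each $f\in\mathcal R$ there is an operator $B$ on $G$ with $\|B\|\le\|f\|_K$ and $\|f(u)-f(t)^{(r)}\oplus B\|<\epsilon$;
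\item[(b)] for each $\lambda\in K$ there is a unit vector $x$ with $\|(u-\lambda)x\|<\epsilon$.
\end{itemize}
\end{definition}

\begin{lemma}\label{step}
Let $t,\mathcal R,\epsilon$ be as above. Let $q$ be a polynomial with $q(1)=1$, and let $k\ge1$. Then $t$ has an $(\mathcal R,\epsilon)$-extension $u$ of each of the following four types.

{\rm Type A.} Here $r=2$, and the following two properties hold.
\begin{itemize}
\item[(A1)] For all polynomials $p_1,p_2\in\mathcal R$ vanishing at $1$, there is a polynomial $p$ with $p(1)=0$, $\|p\|_K<\epsilon$ and
$$\|p(u)-p_1(t)\oplus p_2(t)\oplus0\|<\epsilon.$$
\item[(A2)] If $x=(x_1,x_2,x')$ and $y=(y_1,y_2,y')$ have $x_1\ne0$ and $y_2\ne0$, then $\langle g(u)x,y\rangle\ne0$ for some polynomial $g$ with $g(1)=0$.
\end{itemize}

{\rm Type B.} Here $r=1$, and $\|u^c-q(t)\oplus B\|<\epsilon$ for some $c\ge1$ and some $B$ with $\|B\|\le2$.

{\rm Type C.} Here $r=1$, and there is $m\geq1$ such that $\|u^j\|<1+\epsilon$ and $\|u^j|_E\|<\epsilon$ for $m\le j\le km$.

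{\rm Type D.} Here $r=1$, and there is $m\geq 1$ such that, for $m\le j\le km$ and each unit vector $y\in E$, some $y'\in E$ satisfies $\|y'\|<\epsilon$ and $\|u^{*j}y'-y\|<\epsilon$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1)$ so small that the following hold for every $f\in\mathcal R$. On the disk $\Delta=\{|z-1|\le\delta\}$, the function $f$ has no pole and $|f-f(1)|<\epsilon/2$. Moreover, for every Hilbert space $G'$ and every $S$ with $\|S-t\oplus I_{G'}\|<\delta$, the operator $f(S)$ is defined and
\begin{equation}\label{cont}
\|f(S)-f(t)\oplus f(1)I_{G'}\|<\epsilon/2 .
\end{equation}
This is possible by the Cauchy formula, since the resolvent of $t\oplus I_{G'}$ has bounds independent of $G'$.

First step: a general construction. Suppose that for $1\le i\le r$ we are given an operator $S_i$ on a finite-dimensional space $E_i=E\oplus G_i$, with
$$\|S_i-t\oplus I\|<\delta,\qquad\sigma(S_i)\subseteq\Delta .$$
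Let $L$ be the union of $K$ and the segments joining $1$ to the eigenvalues of the $S_i$. It is a compact connected subset of $K\cup\Delta$. Let $N$ be a diagonal normal operator whose eigenvalues have infinite multiplicity and form a dense subset of $L$. Put
$$X=\bigoplus_{i=1}^r(S_i\oplus N).$$
For $f\in\mathcal R$, the operator $f(X)$ is within $\epsilon/2$ of some $f(t)^{(r)}\oplus B$ with $\|B\|\le\|f\|_K$. To see this, use \eqref{cont}, and in $f(N)$ replace the values of $f$ on $L\setminus K$ by $f(1)$.

Fix finitely many unit eigenvectors of $N$ such that every point of $K$ is within $\epsilon/2$ of one of their eigenvalues. The spectrum and the essential spectrum of $S_i\oplus N$ both equal $L$, and its semi-Fredholm domain is $\C\setminus L$. By Theorem \ref{afv} there is a unipotent $U_i$ as close as we wish to $S_i\oplus N$. Let $D_i$ be the smallest $U_i$-invariant subspace containing $E_i$ and the chosen eigenvectors. It is finite-dimensional. Write
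$$D=\bigoplus_{i=1}^rD_i=E^{(r)}\oplus G .$$

Choose an orthonormal basis of each $D_i$ in which $U_i|_{D_i}$ is lower triangular. If $r=2$, list the basis of $D_1$ before that of $D_2$. Change the entries on the first subdiagonal of $\bigoplus U_i|_{D_i}$ by arbitrarily small amounts so that none is zero. Call the resulting unipotent operator $u$.

If $f$ is rational with poles off $L$, then $f(U_i)$ is a polynomial in $U_i$, and $f(U_i|_{D_i})=f(U_i)|_{D_i}$. We can therefore achieve the following.
\begin{itemize}
\item[$(*)$] For any prescribed finite family of rational functions $f$ with poles off $L$, the operator $f(u)$ is as close as we wish to the compression of $f(X)$ to $D$.
\end{itemize}
If $Y$ acts on $E^{(r)}$, the compression of $Y\oplus B$ to $D$ has the form $Y\oplus B'$ with $\|B'\|\le\|B\|$. So $(*)$ gives (a). With $f(z)=z$ and the chosen eigenvectors, it gives (b).

When $r=2$, property (A2) also holds. Suppose that the first nonzero coordinate of $x$ in our basis has index $l$. Since the subdiagonal entries are nonzero, the vectors $(u-I)^jx$, $j\ge1$, span the same space as the basis vectors of index greater than $l$. If $x_1\ne0$, then $l\le\dim D_1$, and this space contains $D_2$. If $y_2\ne0$, then $y$ is not orthogonal to $D_2$.

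Second step: the choice of the $S_i$. By $(*)$ it is enough to check the remaining estimates for $X$.

For type B, take $S_1$ from Lemma \ref{root}. Then $L\subseteq\overline\D$, so $X^c=q(t)\oplus B$ with $\|B\|\le2$.

For type A, put $a=t-I$ and $d=\dim E$. Choose a polynomial $\varphi$ such that $(z-1)^d$ divides $\varphi(z)-(z-1)$ and $(z+1)^d$ divides $\varphi(z)$. For $\tau>0$ and $p_1,p_2$ as in (A1), put
$$h(z)=p_1\big(1+\varphi(z)/\tau\big)+p_2\big(1+\varphi(-z)/\tau\big).$$
We have $\varphi(I+\tau a)=\tau a$ and $\varphi(-I-\tau a)=0$. Therefore
$$h(1)=0,\qquad h(I+\tau a)=p_1(t),\qquad h(-I-\tau a)=p_2(t).$$
As $\tau\to\infty$, the degree of $h$ stays bounded and its coefficients $h_l$ tend to $0$. Fix $\tau$ such that $\sum2^l|h_l|<\epsilon/2$ for each of the finitely many pairs $p_1,p_2$.

Apply Lemma \ref{root} to the two polynomials $\pm(1+\tau(z-1))$, with a common exponent $c$, to obtain $S_1$ and $S_2$. Again $L\subseteq\overline\D$, and
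$$X^c=(I+\tau a)\oplus(-I-\tau a)\oplus B,\qquad\|B\|\le2 .$$
The polynomial $p(z)=h(z^c)$ satisfies $p(1)=0$ and $\|p\|_K<\epsilon/2$. Also $p(X)=p_1(t)\oplus p_2(t)\oplus h(B)$ with $\|h(B)\|<\epsilon/2$. This gives (A1).

For type C, take $S_1=(1-\eta)t$ with $\eta>0$ small. Then $\|N\|\le1$, and $\|S_1^j\|<\epsilon/2$ for all large $j$.

For type D, take $S_1=(1+\eta)t$ with $\eta>0$ small. Then $\|S_1^{-j}\|<\epsilon$ for all large $j$, and $y'=(S_1^*)^{-j}y$ satisfies $X^{*j}y'=y$.

In the last two cases we first fix $m$, and then apply $(*)$ to the functions $z^j$, $m\le j\le km$.
\end{proof}

We can now determine the spectra.

\begin{theorem}\label{spectra}
For a compact set $K\subseteq\C$ the following are equivalent.
\begin{enumerate}
\item $K=\sigma(T)$ for some $T\in HD(H)$.
\item $K=\sigma(T)$ for some $T\in HT(H)$.
\item $K$ is connected, $K\subseteq\overline\D$, and $K\cap\partial\D\ne\emptyset$.
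\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Lemma \ref{necessary} and the Riesz decomposition theorem show that (2) implies (3).

Assume (3). For $|\lambda|=1$ the operators $T$ and $\lambda T$ have the same hypercyclic vectors \cite{LM}, so $HD(H)$ is invariant under rotations. We may therefore suppose that $1\in K$.

\medskip
First step: the construction. Put $\epsilon_n=2^{-n-4}$, $H_0=\C$ and $T_0=I$. At stage $n$ we choose a finite set $\mathcal R_n$. We then let $T_{n+1}$ be an $(\mathcal R_n,\epsilon_n)$-extension of $T_n$, acting on
$$H_{n+1}=H_n^{(r_n)}\oplus G_n .$$
Its type is A, A, B, C, D according as $n\equiv0,1,2,3,4\pmod5$. In types C and D we take $k=n$. In type B we take polynomials $q$ with $q(1)=1$ and coefficients in $\mathbb Q+i\mathbb Q$, using each of them infinitely often.

The set $\mathcal R_n$ is chosen after $T_n$. It contains the following functions.
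\begin{itemize}
\item[(i)] The functions $0$ and $z$, all members of the earlier sets, and the polynomial $q$ of stage $n$, if there is one.
\item[(ii)] The polynomials produced at stage $n-1$. These are one $p$ for each pair in (A1), or $z^c$, or the powers $z^j$ with $m\le j\le km$.
\item[(iii)] If stage $n-1$ has type A, a finite set $\mathcal G_n$ of polynomials vanishing at $1$, with the following property. Whenever $x,y\in H_n=H_{n-1}^{(2)}\oplus G_{n-1}$ satisfy
\begin{equation}\label{good}
\|x\|,\|y\|\le2,\qquad\|x_1\|,\|y_2\|\ge1/4,
\end{equation}
some $g\in\mathcal G_n$ has $\operatorname{Re}\langle g(T_n)x,y\rangle>1$. Such a set exists by (A2), multiplication by scalars, and compactness.
\item[(iv)] The functions $(\lambda-z)^{-1}$, where $\lambda$ runs through a finite $1/(2M_n)$-dense subset of
$$Z_n=\{\lambda;\ |\lambda|\le2,\ \dist(\lambda,K)\ge1/(n+1)\}.$$
Here $M_n=n+2+\max_{\lambda\in Z_n}\|(\lambda-T_n)^{-1}\|$.
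\end{itemize}

Embed $H_n$ isometrically in $H_{n+1}$ by $x\mapsto(x,0)$ if $r_n=1$, and by $x\mapsto(x,x,0)/\sqrt2$ if $r_n=2$. The completion of the union is separable and infinite-dimensional, and we identify it with $H$. Let $P_n$ be the orthogonal projection onto $H_n$.

Let $f\in\mathcal R_n$ and $l\ge n$. By Definition \ref{extension}(a),
$$\|f(T_{l+1})\|\le\max\{\|f(T_l)\|,\|f\|_K\}+\epsilon_l .$$
Also $f(T_{l+1})$ and $f(T_l)$ differ on $H_l$ by at most $\epsilon_l$ in norm, and so do their adjoints. Hence the sequence $f(T_l)P_l$ is bounded, and it converges strongly together with its adjoints.

Let $T$ be the limit for $f(z)=z$. Multiplication is strongly continuous on bounded sets. So the limit is $f(T)$ when $f$ is a polynomial, and it is a two-sided inverse of $\lambda-T$ when $f=(\lambda-z)^{-1}$. Since $\sum_{l\ge n}\epsilon_l=2\epsilon_n$, every $f\in\mathcal R_n$ satisfies
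\begin{gather}
\|f(T)\|\le\max\{\|f(T_n)\|,\|f\|_K\}+2\epsilon_n,\label{norm}\\
\|(f(T)-f(T_n))|_{H_n}\|\le2\epsilon_n,\qquad
\|(f(T)^*-f(T_n)^*)|_{H_n}\|\le2\epsilon_n .\label{local}
\end{gather}
The operator $T$ and all the $T_n$ have norm less than $2$.

\medskip
Second step: $\sigma(T)=K$. By Definition \ref{extension}(b) and \eqref{local}, each point of $K$ is an approximate eigenvalue of $T$. By \eqref{norm}, $\|(\lambda-T)^{-1}\|\le M_n$ at the points chosen in (iv). The Neumann series then shows that $Z_n$ misses $\sigma(T)$. This holds for all $n$, and $\|T\|<2$, so $\sigma(T)\subseteq K$.

\medskip
Third step: every nonzero vector is cyclic. Let $v,w\in H$ be unit vectors. We must find a polynomial $p$ with $\langle p(T)v,w\rangle\ne0$. Fix $n\equiv1\pmod5$ so large that $v_0=P_{n-1}v$ and $w_0=P_{n-1}w$ satisfy
$$\|v-v_0\|<1/8,\qquad\|w-w_0\|<1/8 .$$
Stages $n-1$ and $n$ both have type A. For $l>n$, iterating the decompositions gives
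$$H_l=H_n^{(s)}\oplus G,\qquad s=r_nr_{n+1}\cdots r_{l-1}.$$
A vector $x\in H_n$ is embedded in this space as $s^{-1/2}(x,\ldots,x,0)$.

Claim: for every $l>n$ and all $g_1,\ldots,g_s\in\mathcal G_n\cup\{0\}$, there is a polynomial $p\in\mathcal R_l$ such that $p(1)=0$, $\|p\|_K\le\epsilon_n$ and
\begin{equation}\label{lift}
\|p(T_l)-g_1(T_n)\oplus\cdots\oplus g_s(T_n)\oplus0\|\le\epsilon_n+\cdots+\epsilon_{l-1}.
\end{equation}

For $l=n+1$ this is (A1). Suppose that it holds for $l$. If stage $l$ has type A, apply the hypothesis to the two halves of the given list to obtain $p_1$ and $p_2$, and then apply (A1). If stage $l$ has another type, keep the same $p$. Then $p(T_{l+1})$ is within $\epsilon_l$ of $p(T_l)\oplus B$, where $\|B\|\le\|p\|_K\le\epsilon_n$. The norm of an orthogonal sum is the maximum of the norms of its summands. So in both cases the bound increases by at most $\epsilon_l$, and the claim follows.

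By \eqref{norm} and \eqref{lift}, all these polynomials satisfy
$$\|p(T)\|\le C:=1+\max_{g\in\mathcal G_n}\|g(T_n)\| .$$
The constant $C$ does not depend on $l$. Fix $l>n$ such that
$$C\big(\|v-P_lv\|+\|w-P_lw\|\big)<1/4 .$$
Write $P_lv=s^{-1/2}(v_1,\ldots,v_s,v')$ and $P_lw=s^{-1/2}(w_1,\ldots,w_s,w')$. Then
$$\frac1s\sum_{i=1}^s\|v_i-v_0\|^2\le\|P_lv-v_0\|^2<\frac1{64},$$
and the same holds for $w$. Hence at least half of the indices $i$ satisfy both $\|v_i-v_0\|<1/4$ and $\|w_i-w_0\|<1/4$.

In $H_n=H_{n-1}^{(2)}\oplus G_{n-1}$, the first component of $v_0$ and the second component of $w_0$ have norm at least $7/(8\sqrt2)>1/2$. So for these indices the pair $(v_i,w_i)$ satisfies \eqref{good}. For each of them choose $g_i\in\mathcal G_n$ with $\operatorname{Re}\langle g_i(T_n)v_i,w_i\rangle>1$. For the other indices put $g_i=0$. Let $p$ be given by the claim. By \eqref{lift} and \eqref{local},
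$$\operatorname{Re}\langle p(T)P_lv,P_lw\rangle\ge\frac12-2\epsilon_n-2\epsilon_l\ge\frac14 .$$
The choice of $l$ now gives $\operatorname{Re}\langle p(T)v,w\rangle>0$.

Thus $T$ has no nontrivial closed invariant subspace, and neither has $T^*$.

\medskip
Fourth step: $T$ and $T^*$ are hypertransitive. Fix one of the polynomials $q$. Let $n$ be a stage of type B at which $q$ is used, and let $c_n$ be its exponent. By \eqref{norm} and \eqref{local},
$$\|T^{c_n}\|\le\max\{\|q(T_n)\|,2\}+2\epsilon_n,\qquad
\|(T^{c_n}-q(T))|_{H_n}\|\le4\epsilon_n .$$
The first bound is uniform in $n$, because $\|T_n\|<2$. So $T^{c_n}\to q(T)$ strongly along these stages.

It follows that the closure of the orbit of a vector $x\ne0$ contains $x+g(T)(T-I)x$ for every polynomial $g$. By the third step $(T-I)x$ is nonzero and cyclic. Hence the orbit of $x$ is dense. The same estimates hold for the adjoints, so the argument also applies to $T^*$.

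\medskip
Fifth step: $T$ and $T^*$ belong to $CD(H)$. Take an orthonormal basis $(e_i)$ contained in $\bigcup H_n$. Given $k$, consider stages $n\ge k$ such that $e_1,\ldots,e_k\in H_n$ and $2\epsilon_n<1/k$.

At such a stage of type C, \eqref{norm} and \eqref{local} give $\|T^j\|<2$ and $\|T^j|_{H_n}\|\le2\epsilon_n$ for $m\le j\le nm$. So $(S_k)$ holds. At such a stage of type D, for $i\le k$ and $m\le j\le nm$ there is $y'$ with $\|y'\|<\epsilon_n$ and $\|T^{*j}y'-e_i\|\le2\epsilon_n$. So $(L_k)$ holds, and $T\in CD(H)$ by Lemma \ref{criterion}.

In the proof of Lemma \ref{step}, types C and D were obtained by making $u^j$ close in norm to an operator $S_1^j\oplus B_j$. In type C, $\|S_1^j\|$ was small and $\|B_j\|\le1$. In type D, $\|S_1^{-j}\|$ was small. These properties are preserved by taking adjoints. So the extensions constructed there satisfy the same estimates with $u$ and $u^*$ interchanged, and $T^*\in CD(H)$ as well.
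\end{proof}

\begin{example}\label{one}
With $K=\{1\}$ we obtain a quasinilpotent operator $Q$ such that $I+Q\in HD(H)$. The unit circle, each of its closed arcs, and the segment $[0,1]$ are also spectra of operators in $HD(H)$.
\end{example}

\section{Closures of the sets of operators with only chaotic orbits}

We first treat the hypertransitive operators. We need the following theorem of Herrero.

\begin{theorem}[\cite{H78}]\label{universal}
If $Q\in B(H)$ is quasinilpotent and no power of $Q$ is compact, then $\overline{\mathcal S(Q)}=\mathcal N$.
\end{theorem}

\begin{theorem}\label{closureHT}
Let $\mathcal E_1$ be the set of all $T\in B(H)$ such that
\begin{enumerate}
\item $\sigma(T)$ and $\sigma_e(T)$ are connected;
\item $\sigma_e(T)\cap\partial\D\ne\emptyset$;
\item $\ind(\lambda-T)=0$ for all $\lambda\in\rho_{s-F}(T)$.
\end{enumerate}
Then $\overline{HT(H)}=\overline{HD(H)}=\mathcal E_1$. Moreover, if $Q$ is as in Example \ref{one}, the set $\bigcup_{|\lambda|=1}\mathcal S(\lambda(I+Q))$ is dense in $\mathcal E_1$.
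\end{theorem}

\begin{proof}
By Theorem \ref{afv}, $\mathcal E_1=\{\lambda I+R;\ |\lambda|=1,\ R\in\mathcal N\}$. This is the sum of a compact set and a closed set, so it is closed.

First step: $HT(H)\subseteq\mathcal E_1$. If $T\in HT(H)$, neither $T$ nor $T^*$ has an eigenvalue. So $\lambda-T$ is invertible whenever it is semi-Fredholm. This gives (3) and $\sigma_e(T)=\sigma(T)$. Theorem \ref{spectra} gives (1) and (2).

Second step: density. Since $Q$ has no nontrivial closed invariant subspace, no power of $Q$ is zero. By Lomonosov's theorem \cite{Lo}, no power of $Q$ is compact. For $|\lambda|=1$, Theorem \ref{universal} therefore gives
$$\overline{\mathcal S(\lambda I+\lambda Q)}=\lambda I+\mathcal N .$$
Each of these similarity orbits lies in $HD(H)$.
\end{proof}

\begin{remark}
For Li--Yorke chaos and distributional chaos, the approximation in \cite{TSZH} can be made by compact perturbations. This is impossible in Theorem \ref{closureHT}. Indeed $I\in\mathcal E_1$, while every compact perturbation of $I$ has a nontrivial closed invariant subspace.
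\end{remark}

We turn to $CL(H)$ and $CD(H)$, and first quote three results. The first is Herrero's description of $\overline{HC(H)}$.

\begin{theorem}[\cite{H91,H92}]\label{herrero}
$T\in\overline{HC(H)}$ if and only if $\sigma_w(T)\cup\partial\D$ is connected, $\sigma_0(T)=\emptyset$, and $\ind(\lambda-T)\ge0$ on $\rho_{s-F}(T)$. Every such $T$ is a limit of operators with a dense set of periodic vectors.
\end{theorem}

The second is due to Apostol, Foia\c s and Voiculescu.

\begin{theorem}[{\cite[Chapter 3]{HER}}]\label{corners}
Let $F\subseteq\sigma_{lre}(T)$ be finite and nonempty. Then $T$ has arbitrarily small compact perturbations unitarily equivalent to an operator
$$\begin{bmatrix}D&*&*\\0&A&*\\0&0&D\end{bmatrix}.$$
Here $D$ is diagonal with spectrum $F$, and each of its eigenvalues has infinite multiplicity. The operator $A$ has the same spectrum, semi-Fredholm domain and indices as $T$.
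\end{theorem}

The third is a special case of the Similarity Orbit Theorem.

\begin{theorem}[{\cite[Chapter 9]{AFHV}}]\label{sot}
Suppose that $\sigma_e(S)$ has no isolated points and that $\lambda-S$ is injective for all $\lambda\in\rho_{s-F}(S)$. Then $R\in\overline{\mathcal S(S)}$ whenever the following conditions hold:
\begin{enumerate}
\item $\sigma_0(R)=\emptyset$, and each component of $\sigma_{lre}(R)$ meets $\sigma_{lre}(S)$;
\item $\rho_{s-F}(R)\subseteq\rho_{s-F}(S)$, and $\ind(\lambda-R)=\ind(\lambda-S)$ on $\rho_{s-F}(R)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{closureCL}
Let $\mathcal E_2$ be the set of all $T\in B(H)$ such that
\begin{enumerate}
\item $\sigma_w(T)\cup\partial\D$ is connected and $\sigma_0(T)=\emptyset$;
\item $\ind(\lambda-T)\le0$ for all $\lambda\in\rho_{s-F}(T)$;
\item $\ind(\lambda-T)=0$ for all $\lambda\in\rho_{s-F}(T)$ with $|\lambda|\ge1$.
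\end{enumerate}
Then $\overline{CL(H)}=\overline{CD(H)}=\mathcal E_2$.
\end{theorem}

\begin{proof}
First step: $\overline{CL(H)}\subseteq\mathcal E_2$. Conditions (1) and (2) say that $T^*\in\overline{HC(H)}$. Condition (3) is closed by the stability of the index. So $\mathcal E_2$ is closed.

Let $T\in CL(H)$. Since $T$ has no eigenvalues, (2) holds, $\sigma_0(T)=\emptyset$, and $\sigma_w(T)=\sigma(T)$. Lemma \ref{necessary} now gives (1). It also gives (3), because the index is locally constant.

\medskip
Second step: reduction to a model. Let $T\in\mathcal E_2$ and $\epsilon>0$. Cover $\sigma_{lre}(T)$ by finitely many open disks of radius less than $\epsilon$, with centers in $\sigma_{lre}(T)$. Choose the radii so that no disk is tangent to $\partial\D$. Let $\Gamma$ be the union of the closed disks.

Apply Theorem \ref{corners} to the set of centers. Replace both corners $D$ by a normal operator with spectrum $\Gamma$, at distance less than $\epsilon$ from $D$. We obtain an operator $T'$ with
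$$\|T'-T\|<2\epsilon,\qquad\sigma_{lre}(T')=\Gamma,\qquad\sigma_0(T')=\emptyset .$$
Off $\Gamma$ it has the same indices as $T$. Put
$$\Lambda=\Gamma\cap\overline\D,\qquad\Omega=\{\lambda\notin\Gamma;\ \ind(\lambda-T)<0\}.$$
The set $\Lambda$ is the closure of its interior. The set $\overline\Omega$ lies in $\rho_{s-F}(T)$, and the index is negative on it. Hence $\overline\Omega\subseteq\D$ and $\partial\Omega\subseteq\Lambda$.

By (1), the set $\Gamma\cup\Omega\cup\partial\D=\Gamma\cup\sigma_w(T)\cup\partial\D$ is connected. This has two consequences. Every component of $\Gamma$ meets $\Lambda$, since a component outside $\overline\D$ would be clopen in that set. Also $\Lambda\cup\Omega\cup\partial\D$ is connected, since a clopen part contained in $\D$ would again be clopen in that set.

On each of the finitely many components of $\Omega$, take multiplication by $z$ on the Bergman space, with multiplicity $-\ind(\lambda-T)$. Let $M$ be the orthogonal sum of these operators; it is absent if $\Omega=\emptyset$. Let $N$ be a diagonal operator whose eigenvalues have infinite multiplicity and form a dense subset of $\Lambda\cap\D$. Put $S=M\oplus N$.

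Then $\sigma_{lre}(S)=\Lambda$, $\sigma_w(S)=\Lambda\cup\Omega$, and $\lambda-S$ is bounded below for $\lambda\notin\Lambda$. Theorem \ref{sot} gives $T'\in\overline{\mathcal S(S)}$, and Theorem \ref{herrero} gives $S^*\in\overline{HC(H)}$. Since $\overline{CD(H)}$ is closed and invariant under similarity, it remains to prove that $S\in\overline{CD(H)}$.

\medskip
Third step: a Baire argument. Let $\mathcal Y_0$ be the set of operators on $H$ that are unitarily equivalent to some $X\oplus N$ with $X$ similar to $S$. Let $\mathcal Y$ be its norm closure. The operator $N$ is unitarily equivalent to each of its finite or countable multiples, so $S\in\mathcal Y_0$. Fix an orthonormal basis $(e_i)$. By Baire's theorem and Lemma \ref{criterion}, it suffices to show that each of the open conditions $(S_k)$ and $(L_k)$ holds on a dense subset of $\mathcal Y$.

Fix $k$ and $Y\in\mathcal Y_0$. Split the summand $N$ into infinitely many copies, and move finitely many of them into the first summand. In this way we can write $Y=X\oplus N$ on $H=H'\oplus H''$, where $X$ is similar to $S$ and
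$$\dist(e_i,H')<1/(2k)\qquad(i\le k).$$

Claim 1: $Y$ is a limit of operators in $\mathcal Y$ satisfying $(S_k)$.

Write $X=Z(M\oplus N)Z^{-1}$. Approximate $N$ by a diagonal operator $N'$ whose spectrum is a finite set of eigenvalues of $N$. Then $X'=Z(M\oplus N')Z^{-1}$ is as close to $X$ as we wish, and its spectral radius is less than $1$. Since $N'\oplus N$ is unitarily equivalent to $N$, the operator $Y'=X'\oplus N$ belongs to $\mathcal Y_0$. For all large $j$ we have $\|(Y')^j\|\le1$ and
$$\|(Y')^je_i\|\le\|(X')^j\|+1/(2k)<1/k\qquad(i\le k).$$

Claim 2: $Y$ is a limit of operators in $\mathcal Y$ satisfying $(L_k)$.

Let $\delta>0$ and write $Y=X\oplus N\oplus N$. Choose a normal operator $N'$ with $\|N'-N\|\le\delta$ whose spectrum is $\Lambda_\delta=\{\lambda;\ \dist(\lambda,\Lambda)\le\delta\}$.

The operators $\lambda-X$, $\lambda\notin\Lambda_\delta$, are uniformly bounded below. So if $X'$ is close enough to $X$, then for these $\lambda$ the operator $\lambda-X'$ is bounded below and has the same index as $\lambda-S$. In that case $\sigma_{lre}(X'\oplus N')=\Lambda_\delta$, and Theorem \ref{sot} shows that $X'\oplus N'$ is a limit of operators similar to $S$. Therefore
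$$Y'=X'\oplus N'\oplus N\in\mathcal Y .$$

By Theorem \ref{herrero} we may take $X'=(1+\eta)A^*$, where $\eta>0$ and $A$ has a dense set of periodic vectors. For $i\le k$ choose a periodic vector $z_i\in H'$ with $\|z_i-e_i\|<1/k$. For every $j$ there is a vector $z_{ij}$ in the finite orbit of $z_i$ with $A^jz_{ij}=z_i$. Then $y=(1+\eta)^{-j}z_{ij}$ satisfies $(Y')^{*j}y=z_i$, and $\|y\|<1/k$ for all large $j$. This proves Claim 2 and the theorem.
\end{proof}

\begin{example}
A normal operator belongs to $\overline{HT(H)}$ if and only if its spectrum is connected and meets $\partial\D$. The unilateral shift belongs to $\overline{CD(H)}$ but not to $\overline{HT(H)}$. Its adjoint belongs to $\overline{HC(H)}$ but not to $\overline{CL(H)}$.
\end{example}

\begin{proof}
A normal operator with connected spectrum has $\sigma=\sigma_e$, and all its indices are zero. The shift has Weyl spectrum $\overline\D$ and index $-1$ on $\D$. Now apply Theorems \ref{closureHT}, \ref{herrero} and \ref{closureCL}.
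\end{proof}

\section{Some consequences}

Let $TR(H)$ be the set of operators without nontrivial closed invariant subspaces. The first assertion below also follows from Theorem \ref{universal} and Badea's quasinilpotent examples \cite{Ba1}.

\begin{proposition}\label{compare}
$\overline{TR(H)}$ consists of the operators satisfying conditions {\rm(1)} and {\rm(3)} of Theorem \ref{closureHT}. Consequently
$$\overline{HT(H)}=\overline{TR(H)}\cap\overline{HC(H)} .$$
\end{proposition}

\begin{proof}
By Theorem \ref{afv}, these two conditions describe the set $\C I+\mathcal N$. This set is closed, because $|\lambda|\le\|\lambda I+R\|$ for $R\in\mathcal N$. It contains $TR(H)$, since an operator in $TR(H)$ has connected spectrum and neither it nor its adjoint has an eigenvalue. With $Q$ as in Example \ref{one}, $\mathcal S(\lambda I+Q)$ lies in $TR(H)$ and is dense in $\lambda I+\mathcal N$. This proves the first assertion.

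For $T\in\overline{TR(H)}$ we have $\sigma_w(T)=\sigma_e(T)$ and $\sigma_0(T)=\emptyset$. By Theorem \ref{herrero}, such a $T$ lies in $\overline{HC(H)}$ exactly when $\sigma_e(T)$ meets $\partial\D$.
\end{proof}

Let $DC(H)^0$ be the interior of the set of distributionally chaotic operators. Tian, Shi, Zhu and Hou \cite{TSZH} proved that $T\in DC(H)^0$ if and only if $\ind(\lambda-T)>0$ for some $\lambda\in\partial\D\cap\rho_{s-F}(T)$. They also proved that $T\in\overline{DC(H)^0}$ whenever $\sigma_{lre}(T)$ meets $\partial\D$.

\begin{proposition}
$\overline{CL(H)}$, and hence $\overline{HT(H)}$, lies in the boundary of $DC(H)^0$.
\end{proposition}

\begin{proof}
Let $T\in\mathcal E_2$. No nonzero index occurs on $\partial\D$, so $T\notin DC(H)^0$. The set $\sigma_w(T)$ meets $\partial\D$, necessarily at a point of $\sigma_{lre}(T)$. So $T\in\overline{DC(H)^0}$.
\end{proof}

\section{Connectedness}

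The last assertion of Theorem \ref{closureHT} gives information on $HT(H)$ itself, as well as on its closure.

\begin{theorem}\label{conn}
$HT(H)$ and $HD(H)$ are connected, and $\overline{HT(H)}$ is arcwise connected.
\end{theorem}

\begin{proof}
The invertible group of $B(H)$ is arcwise connected. Hence so is
$$\mathcal O=\{\lambda Z(I+Q)Z^{-1};\ |\lambda|=1,\ Z\text{ invertible}\}.$$
By Theorem \ref{closureHT}, $\mathcal O\subseteq HD(H)\subseteq HT(H)\subseteq\overline{\mathcal O}$. So both sets are connected.

Every element of $\overline{HT(H)}$ has the form $\lambda I+R$ with $|\lambda|=1$ and $R\in\mathcal N$. The segment $\lambda I+sR$, $0\le s\le1$, stays in this set. So does the circle of unimodular scalars, which joins $\lambda I$ to $I$.
\end{proof}

\end{document}
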